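\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Sharp Bounds on Quantum Teleportation and Superdense Coding with States of Given $P_{max}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung et al.\ conjectured that a pure multi-qubit state allows perfect two-party teleportation if and only if its Groverian measure is $1/\sqrt{2}$, that is, $P_{max}=1/2$. Necessity is known to hold for three qubits and to fail for four, while sufficiency was left open. We show that sufficiency fails for every number of qubits $n\geq3$, and we find the optimal statement that replaces it. For every $n\geq 3$ and every $P_{max}\geq1/2$ we determine the exact worst-case teleportation fidelity, success probability and superdense coding capacity, and we construct states that attain them. At $P_{max}=1/2$ the worst-case fidelity is $2/3+\sqrt{14}/12\approx0.978$ for three qubits, and it tends to the classical value $2/3$ as $n$ grows. For three qubits we solve the whole problem by finding all values of $P_{max}$ that are compatible with three given one-qubit spectra.
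\end{abstract}

\maketitle

Quantum teleportation\cite{bennett93} carries an unknown qubit from a sender, Alice, to a receiver, Bob, at the cost of two classical bits and one Einstein-Podolsky-Rosen (EPR) pair. Superdense coding\cite{bennett92} uses the same pair to carry two classical bits on one qubit. In both tasks the EPR pair can be replaced by certain multi-qubit states, such as the Greenberger-Horne-Zeilinger state\cite{karl98} or a suitably weighted W state\cite{agra06}. With most other resources the tasks can be performed only imperfectly.

The imperfection is easy to quantify. Let the resource be a pure $n$-qubit state $\ket{\psi}$. Let one party (the receiver in teleportation, the sender in superdense coding) hold qubit $k$, and let the other party hold the rest. If $r_k$ is the length of the Bloch vector of qubit $k$, the squared Schmidt coefficients are $(1\pm r_k)/2$. The optimal average fidelity\cite{banaszek00}, the optimal probability of faithful teleportation\cite{vidal99} and the superdense coding capacity\cite{hausladen96} are then
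\begin{equation}
\label{merit}
F_k=\frac{2+\sqrt{1-r_k^2}}{3},\qquad p_k=1-r_k,\qquad
C_k=1+H_2\!\left(\frac{1+r_k}{2}\right),
\end{equation}
where $H_2$ is the binary entropy. The parties may choose $k$, so the quality of the resource is fixed by $r_{min}=\min_k r_k$. Both tasks are perfect exactly when $r_{min}=0$.

The multipartite entanglement of $\ket{\psi}$ can be quantified by the Groverian measure\cite{biham02} $\sqrt{1-P_{max}}$, or equivalently by the geometric measure\cite{wei03}, where
\begin{equation}
P_{max}=\max_{\ket{\phi}\ \mathrm{product}}|\langle\phi|\psi\rangle|^2 .
\end{equation}
A maximizing $\ket{\phi}$ is called a nearest product state. From several three-qubit families, Jung et al.\cite{jung07} conjectured that perfect teleportation is possible if and only if $P_{max}=1/2$.

The necessity part of this conjecture has since been settled. For three qubits $r_{min}=0$ implies $P_{max}=1/2$\cite{gsd08,tama10}, whereas the four-qubit Dicke state has $r_{min}=0$ and $P_{max}=3/8$\cite{tama10}. Sufficiency holds for generalized W states\cite{dual10}, but for general three-qubit states it was stated as an open problem in Ref.\cite{tama10}. It is also known that $P_{max}\geq4/9$ for three qubits\cite{ckp,twp09,chen10}, and that a triple $(r_1,r_2,r_3)\in[0,1]^3$ comes from a pure state exactly when $r_i+r_j-r_k\leq1$ for all distinct $i,j,k$\cite{hss03}. For general $n$ the union bound gives $\sum_k(1-r_k)\geq2(1-P_{max})$.

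These results leave a question: how good a resource does a given value of $P_{max}$ guarantee? In this paper we answer it exactly. For $0\leq Q\leq n$ put $q=Q/n$, and let $E_n(Q)$ be the lowest eigenvalue of the symmetric tridiagonal matrix with indices $w=2,\dots,n$ and entries
\begin{equation}
\label{jacobi}
\mathsf{J}_{w,w}=Q+(1-2q)w,\qquad
\mathsf{J}_{w,w+1}=-\sqrt{q(1-q)(w+1)(n-w)} .
\end{equation}
Define
\begin{equation}
\label{nu}
\nu_n(P)=\min_{0\leq Q\leq1}\left[PQ+(1-P)E_n(Q)\right].
\end{equation}
Our first result is the following.

{\bf (A)} {\it Let $n\geq3$ and $1/2\leq P\leq1$. Every pure $n$-qubit state with $P_{max}=P$ satisfies
\begin{equation}
\label{mainA}
\sum_{k=1}^n(1-r_k)\geq2\nu_n(P),\qquad\mbox{and hence}\qquad
r_{min}\leq1-\frac{2\nu_n(P)}{n}.
\end{equation}
For every such $n$ and $P$ a permutation-symmetric state gives equality in both bounds. Moreover $1/2\leq\nu_n(1/2)<1$.}

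Through Eq.(\ref{merit}) this gives the exact worst case of all three figures of merit. The extremal state at $P=1/2$ has all $r_k>1-2/n$, so it is a counter-example to sufficiency for each $n\geq3$.

For three qubits we can say much more. Put $\Pi=r_1r_2r_3$, $B=1-r_1^2-r_2^2-r_3^2$, and
\begin{align}
\Omega&=(1-r_1-r_2-r_3)(1-r_1+r_2+r_3)(1+r_1-r_2+r_3)(1+r_1+r_2-r_3),\nonumber\\
S(D)&=\sqrt{r_1^2+D}+\sqrt{r_2^2+D}+\sqrt{r_3^2+D}-1 .
\end{align}

{\bf (B)} {\it Let $(r_1,r_2,r_3)$ be the Bloch lengths of a pure three-qubit state. On the set of all pure states with these Bloch lengths, $P_{max}$ takes precisely the values $P_-\leq P_{max}\leq(1+r_{min})/2$, where $P_-=1/2$ if $r_{min}=0$ and otherwise}
\begin{equation}
\label{mainB}
P_-=\begin{cases}
\dfrac12-\dfrac{\Pi}{B+\sqrt{\Omega}} & \mbox{when}\quad r_1+r_2+r_3\leq1,\\[3mm]
\dfrac12+\dfrac14\,\displaystyle\min_{D\geq0}\left[S(D)-\frac{D}{S(D)}\right]
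& \mbox{when}\quad r_1+r_2+r_3>1 .
\end{cases}
\end{equation}

The first line of Eq.(\ref{mainB}) is the circumradius formula of Ref.\cite{shared08} for the states $a\ket{100}+b\ket{010}+c\ket{001}+d\ket{111}$, written in terms of the $r_k$. What is new in that line is that no other state with the same spectra has a smaller $P_{max}$.

We will use two known facts about nearest product states. First, if local bases are chosen so that $\ket{\mathbf0}=\ket{0\cdots0}$ is a nearest product state, then $\ket{\psi}$ has no component of Hamming weight one, since otherwise a small rotation of one qubit would increase the overlap\cite{chs00}. Second, for $n\geq3$ every nearest product state of a symmetric state has the form $\ket{e}^{\otimes n}$\cite{hubener09}.

\bigskip

We begin with the inequality in (A). We identify a bit string $x$ with the set of its ones, and write $\ket{e_k}$ and $\ket{e_{jk}}$ for the basis states of weight one and two. Let $\mathcal K$ be the span of the basis states of weight at least two. By the first fact we may write
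\begin{equation}
\ket{\psi}=\sqrt{P}\,\ket{\mathbf0}+\sqrt{1-P}\,\ket{\chi},\qquad\ket{\chi}\in\mathcal K .
\end{equation}
Local phase rotations bring the $k$th Bloch vector to the form $r_k(\sin\theta_k,0,\cos\theta_k)$ with $0\leq\theta_k\leq\pi$. Put $q_k=\sin^2(\theta_k/2)$, $s_k=\sqrt{q_k(1-q_k)}$, $Q=\sum_kq_k$, and
\begin{equation}
N=\sum_kN_k,\qquad
N_k=\begin{pmatrix}q_k&-s_k\\-s_k&1-q_k\end{pmatrix}\ \mbox{acting on qubit }k .
\end{equation}
Each $N_k$ is a rank-one projector on its qubit, with expectation value $(1-r_k)/2$. Let $E(\mathbf q)$ be the lowest eigenvalue of the compression of $N$ to $\mathcal K$. Since $N$ changes the weight by at most one,
\begin{equation}
\label{relax}
\frac12\sum_k(1-r_k)=\bra{\psi}N\ket{\psi}=PQ+(1-P)\bra{\chi}N\ket{\chi}
\geq PQ+(1-P)E(\mathbf q).
\end{equation}
We have to show that the right-hand side is at least $\nu_n(P)$ for all $\mathbf q\in[0,1]^n$.

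When $0<q_k<1$ for all $k$, the compression is an irreducible matrix with non-positive off-diagonal entries. By the Perron-Frobenius theorem its ground state is unique and has positive components. For equal $q_k$ the ground state is therefore symmetric. On the Dicke states the compression is the matrix (\ref{jacobi}), so $E(\mathbf q)=E_n(Q)$ for equal $q_k$. By continuity this also holds at $Q=0$ and $Q=n$.

We need two comparisons. Let $f(1)=0$ and $f(w)>0$ for $w\geq2$, and put $d_w=f(w)-f(w-1)$. Consider the vector in $\mathcal K$ with components $f(|x|)\prod_{k\in x}\sqrt{q_k/(1-q_k)}$. The compression of $N$ replaces the factor $f(|x|)$ by
\begin{equation}
\label{gen}
\mathcal Lf(x)=w\,d_w-Q\,d_{w+1}+(d_{w+1}-d_w)\sum_{k\in x}q_k,\qquad w=|x|,
\end{equation}
where $d_{w+1}$ drops out at $w=n$. Taking the scalar product with the positive ground state shows that $E(\mathbf q)$ lies between the smallest and the largest value of $\mathcal Lf/f$ (the Collatz-Wielandt bound). For $f=w-1$ this ratio is $1+(1-Q)/(w-1)$. Using continuity on the boundary of the cube, we obtain the first comparison:
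\begin{equation}
\label{comp1}
E(\mathbf q)>1\ \ \mbox{if}\ Q<1,\qquad E(\mathbf q)=1\ \ \mbox{if}\ Q=1,\qquad
E(\mathbf q)\geq2-Q\ \ \mbox{if}\ Q\geq1 .
\end{equation}

The second comparison is
\begin{equation}
\label{comp2}
E_m(Q)\geq E_n(Q)\qquad(3\leq m<n,\quad0<Q<1).
\end{equation}
To prove it, let $f$ describe the ground state for $n$ qubits with all $q_k=q=Q/n$, and let $E=E_n(Q)>1$. The equation $\mathcal Lf=Ef$ and its first difference read
\begin{align}
(1-q)w\,d_w&=Ef(w)+q(n-w)d_{w+1} &&(2\leq w\leq n),\nonumber\\
(1-q)w\,(d_{w+1}-d_w)&=(E-1)d_{w+1}+q(n-w-1)(d_{w+2}-d_{w+1}) &&(2\leq w<n).
\end{align}
Downward induction on $w$ gives first $d_w>0$ and then $d_{w+1}>d_w$. Now use the same $f$ for $m$ qubits with all $q_k=Q/m$. The last sum in Eq.(\ref{gen}) grows from $wQ/n$ to $wQ/m$, so $\mathcal Lf\geq Ef$. This proves Eq.(\ref{comp2}).

Next we minimize the right-hand side of Eq.(\ref{relax}). Let $\mathbf q$ be a minimizer and write $E=E(\mathbf q)$. Since $E_n(0)=2$, we have $\nu_n(P)\leq2(1-P)$, so we may assume that the minimum is below $2(1-P)$. Then $P<1$, and $P\geq1/2$ gives $Q+E<2$. With Eq.(\ref{comp1}) this implies
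\begin{equation}
\label{range}
0<Q<1<E<2-Q .
\end{equation}

Let $I$ be the set of qubits with $q_k>0$, and let $m=|I|$. For $k\notin I$ the projector $N_k=\ket1\bra1$ commutes with the compression, so some ground state has each of these qubits in $\ket0$ or $\ket1$. If two of them are in $\ket1$, then $E\geq2$. If exactly one is, the qubits of $I$ are in a state orthogonal to $\ket{0\cdots0}$. Such a state has squared overlap at most $1-\prod_k(1-q_k)\leq Q$ with the null vector of $\sum_{k\in I}N_k$, and so $E\geq1+(1-Q)$. Both cases contradict Eq.(\ref{range}). Hence all qubits outside $I$ are in $\ket0$, which requires $m\geq2$. In fact $m\geq3$, because $m=2$ gives $E=2-Q$. We can thus discard the qubits outside $I$. The restriction to $m$ qubits can only raise the lowest eigenvalue at other points, so $\mathbf q$ is an interior minimizer of the $m$-qubit problem.

We now show that the remaining $q_k$ are equal. Let $\ket{\chi_0}$ be the normalized positive ground state, and let $\tau$ be the symmetric $m\times m$ matrix with $\tau_{jk}=\langle e_{jk}|\chi_0\rangle>0$ for $j\neq k$ and $\tau_{kk}=0$. Then
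\begin{equation}
\label{leak}
(N-E)\ket{\chi_0}=-\sum_j(\tau\mathbf s)_j\ket{e_j}.
\end{equation}
With $A_k=\ket1\bra0-\ket0\bra1$ acting on qubit $k$, we have $\partial N/\partial\theta_k=[A_k,N]/2$. The Hellmann-Feynman formula gives
\begin{equation}
\label{hf}
\frac{\partial E}{\partial\theta_k}=\bra{\chi_0}A_k(N-E)\ket{\chi_0}=-(\tau^2\mathbf s)_k,
\qquad\mbox{while}\qquad\frac{\partial Q}{\partial\theta_k}=s_k .
\end{equation}
At the minimizer, therefore, $(1-P)\tau^2\mathbf s=P\mathbf s$. All entries of $\tau^2$ are positive, so its only positive eigenvector is the Perron vector of $\tau$. It follows that $\sqrt{1-P}\,\tau\mathbf s=\sqrt P\,\mathbf s$, and Eq.(\ref{leak}) becomes
\begin{equation}
\label{resolvent}
(N-E)\left(\sqrt P\,\ket{\mathbf0}-\sqrt{1-P}\,\ket{\chi_0}\right)=(Q-E)\sqrt P\,\ket{\mathbf0}.
\end{equation}

The spectrum of $N$ consists of integers, so $N-E$ is invertible. Keeping the number $E$ fixed, consider
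\begin{equation}
G(\mathbf q)=\bra{\mathbf0}(N-E)^{-1}\ket{\mathbf0}
=\sum_x\frac{\prod_{k\in x}q_k\prod_{k\notin x}(1-q_k)}{|x|-E}.
\end{equation}
Write $\partial_k=\partial/\partial q_k$. Since $\bra1N_k\ket0=-s_k$, the same spectral expansion gives
\begin{equation}
\bra{e_k}(N-E)^{-1}\ket{\mathbf0}=-s_k\,\partial_kG,\qquad
\bra{e_{jk}}(N-E)^{-1}\ket{\mathbf0}=s_js_k\,\partial_j\partial_kG .
\end{equation}
By Eq.(\ref{resolvent}), $\partial_kG=0$ and $\partial_j\partial_kG\neq0$ for $j\neq k$. We finish as in Hoeffding's treatment of independent trials\cite{hoeffding56}. The function $G$ is symmetric and affine in each variable, so $\partial_jG-\partial_kG=(q_k-q_j)\partial_j\partial_kG$. Hence $q_j=q_k$. The minimum is thus $PQ+(1-P)E_m(Q)$, which is at least $\nu_n(P)$ by Eq.(\ref{comp2}). This proves Eq.(\ref{mainA}).

\bigskip

Next we construct the states that attain the bound. From now on all $q_k=q=Q/n$ with $0\leq Q\leq1$, and we write $s=\sqrt{q(1-q)}$ and $E=E_n(Q)$. Define
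\begin{equation}
\label{phiQ}
\ket{\varphi_Q}=\ket{\mathbf0}-\sum_{|x|\geq2}a_{|x|}\ket x,\qquad
P(Q)=\frac{1}{\langle\varphi_Q|\varphi_Q\rangle},\qquad
\ket{\psi_Q}=\sqrt{P(Q)}\,\ket{\varphi_Q},
\end{equation}
where the sum is the symmetric ground state in $\mathcal K$, scaled so that $a_2=1/(n-1)$. The lowest eigenvalue of the matrix (\ref{jacobi}) is simple for all $0\leq Q\leq1$, so $\ket{\varphi_Q}$ is continuous in $Q$. With this scaling, Eqs.(\ref{leak}) and (\ref{hf}) give
\begin{equation}
\label{two}
(N-E)\ket{\varphi_Q}=(Q-E)\ket{\mathbf0},\qquad
\frac{dE_n}{dQ}=-\frac{P(Q)}{1-P(Q)} .
\end{equation}
For $Q>0$ put $\kappa=(1-2q)/s$ and $\alpha=2\kappa-(E-Q)/s$. With $a_1=0$, the eigenvalue equation is
\begin{equation}
\label{rec}
[\alpha+\kappa(w-2)]\,a_w=w\,a_{w-1}+(n-w)\,a_{w+1}\qquad(2\leq w\leq n).
\end{equation}
The case $w=2$ shows that $\alpha>0$, and Eq.(\ref{comp1}) shows that $\alpha<2\kappa$ for $Q<1$.

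We first check that $P(Q)$ is strictly decreasing. Let $0<Q<\tilde Q\leq1$, so that $\kappa>\tilde\kappa$, and put $V_w=\binom nw(n-w)(a_w\tilde a_{w+1}-\tilde a_wa_{w+1})$. Then $V_1=V_n=0$, and Eq.(\ref{rec}) gives
\begin{equation}
V_w-V_{w-1}=\binom nw a_w\tilde a_w\left[\tilde\alpha-\alpha-(\kappa-\tilde\kappa)(w-2)\right].
\end{equation}
These increments sum to zero and the bracket strictly decreases with $w$, so $V_w>0$ for $2\leq w<n$. Since $\tilde a_2=a_2$, we get $\tilde a_w>a_w$ for $w\geq3$, and hence $P(\tilde Q)<P(Q)$.

At $Q=0$ only $a_2$ is non-zero. At $Q=1$ the ground state is given by $f=w-1$, that is, $a_w=(w-1)(n-1)^{-w/2}$. Thus
\begin{equation}
P(0)=\frac{2(n-1)}{3n-2}>\frac12,\qquad P(1)=\left(1-\frac1n\right)^{n-1}<\frac12,
\end{equation}
and there is a unique $Q_*\in(0,1)$ with $P(Q_*)=1/2$. By Eq.(\ref{two}), $E_n$ is strictly convex on $[0,1]$. For $0\leq Q\leq Q_*$ and $P=P(Q)$ we therefore have
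\begin{equation}
\label{unique}
\bra{\psi_Q}N\ket{\psi_Q}=PQ+(1-P)E_n(Q)=\nu_n(P)<PQ'+(1-P)E_n(Q')
\end{equation}
for all $Q'\neq Q$ in $[0,1]$. Taking $Q'=1$ gives $\nu_n(P)<1$. Eq.(\ref{unique}) then holds for $1<Q'\leq n$ as well, because there its right-hand side is at least $1$ by Eq.(\ref{comp1}) and $P\geq1/2$. Also $\nu_n(1/2)\geq1/2$, since $E_n\geq1$ on $[0,1]$.

It remains to show that {\it $\ket{\mathbf0}$ is a nearest product state of $\ket{\psi_Q}$ for all $0\leq Q\leq Q_*$}. Let $\mathcal G$ be the set of $Q\in[0,Q_*]$ for which this is true. It is closed. Only symmetric product states need to be considered, and their overlaps with $\ket{\varphi_Q}$ are
\begin{equation}
\Lambda_Q(z)=\frac{\left|1-\sum_{w\geq2}c_wz^w\right|}{(1+|z|^2)^{n/2}},\qquad
c_w=\binom nw a_w,\qquad z\in\mathbb C\cup\{\infty\}.
\end{equation}
Here $c_2=n/2$. The inequality $1+\frac n2|z|^2\leq(1+|z|^2)^{n/2}$ shows that $0\in\mathcal G$. We will show that $\mathcal G$ is also open in $[0,Q_*]$, by ruling out both a second maximum and an instability at $z=0$.

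To rule out a second maximum, let $Q\in\mathcal G$ and let $\ket{\phi}=\ket e^{\otimes n}$ be any nearest product state of $\ket{\psi_Q}$. In a one-qubit basis that starts with $\ket e$ and has suitable phases, $N$ keeps its form, with $Q$ replaced by $Q'=\bra\phi N\ket\phi$. In this basis $\ket{\psi_Q}$ has no component of weight one. As in Eq.(\ref{relax}) we get $\bra{\psi_Q}N\ket{\psi_Q}\geq PQ'+(1-P)E_n(Q')$, and Eq.(\ref{unique}) forces $Q'=Q$. The vector $(N-Q')\ket\phi$ has weight one in the new basis, so it is orthogonal to $\ket{\varphi_Q}$. The first of Eqs.(\ref{two}) then gives
\begin{equation}
(Q-E)\langle\phi|\varphi_Q\rangle=(Q-E)\langle\phi|\mathbf0\rangle .
\end{equation}
Since $E>Q$ and $|\langle\phi|\varphi_Q\rangle|=1$, the state $\ket\phi$ equals $\ket{\mathbf0}$ up to a phase.

To examine the point $z=0$ we need the fourth order, because the Hessian is degenerate there. For $z=\xi+i\eta\to0$ we have, uniformly in $Q$,
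\begin{equation}
\label{quartic}
\ln\Lambda_Q(z)=-n\xi^2+3c_3\,\xi\eta^2-\left(c_4+\frac{n(n-2)}8\right)\eta^4+o(\xi^2+\eta^4).
\end{equation}
The leading part is a quadratic form in $(\xi,\eta^2)$. It is negative definite at $Q=0$, where $c_3=c_4=0$. For $Q>0$, Eq.(\ref{rec}) with $w=2,3$ gives $c_3=n\alpha/6$ and $c_4=n[\alpha(\alpha+\kappa)-3(n-2)]/24$, which vanishes when $n=3$. The form then equals
\begin{equation}
-n\left(\xi-\frac\alpha4\eta^2\right)^2-\frac{n\alpha(2\kappa-\alpha)}{48}\,\eta^4,
\end{equation}
and it is negative definite because $0<\alpha<2\kappa$. By compactness there is a disc around $z=0$ on which $\Lambda_Q\leq1$ for all $Q\in[0,Q_*]$.

Now let $Q_j\to Q\in\mathcal G$. Every limit point of nearest product states of $\ket{\psi_{Q_j}}$ is a nearest product state of $\ket{\psi_Q}$, and so it is $\ket{\mathbf0}$. For large $j$ the maximum of $\Lambda_{Q_j}$ therefore lies in the disc, which means that $Q_j\in\mathcal G$. Hence $\mathcal G$ is open, and $\mathcal G=[0,Q_*]$.

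Thus for each $1/2\leq P\leq P(0)$ we have a symmetric state with $P_{max}=P$ and $\langle N\rangle=\nu_n(P)$. For $P>P(0)$ the minimum in Eq.(\ref{nu}) is at $Q=0$ by convexity, so $\nu_n(P)=2(1-P)$. In this range we normalize $\ket{\mathbf0}-a\sum_{|x|=2}\ket x$ with a suitable $0\leq a<1/(n-1)$. The estimate that gave $0\in\mathcal G$ shows that $P_{max}=P$, and $\langle N\rangle=2(1-P)$ for the operator $N$ with $Q=0$. In all cases $\frac12\sum_k(1-r_k)\leq\langle N\rangle$, because $(1-r_k)/2$ is the smallest eigenvalue of the $k$th reduced state. So Eq.(\ref{mainA}) holds with equality, and the proof of (A) is complete.

\bigskip

We turn to (B). In a basis adapted to a nearest product state, a three-qubit state has the generalized Schmidt form\cite{chs00,gsd08}
\begin{equation}
\label{gsd}
\ket\psi=g\ket{000}+t_1\ket{011}+t_2\ket{101}+t_3\ket{110}+e^{i\gamma}h\ket{111}
\end{equation}
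with $g>0$ and $t_k,h\geq0$. Put
\begin{equation}
P=g^2,\qquad u=2P-1,\qquad v=P-t_1^2-t_2^2-t_3^2,\qquad\mu=\frac{2t_1t_2t_3}{g}.
\end{equation}
Normalization reads $h^2=v-u$, and the Bloch lengths are\cite{gsd08}
\begin{equation}
\label{bloch}
r_k^2=(u+2t_k^2)^2+4t_k^2h^2=u^2+4t_k^2(t_k^2+v).
\end{equation}
They do not depend on $\gamma$. We need the following criterion: {\it a normalized state of the form (\ref{gsd}) has $P_{max}=g^2$ for some phase $\gamma$ if and only if}
\begin{equation}
\label{crit}
v\geq\mu\geq-u,
\end{equation}
{\it and in that case $\gamma=\pi/2$ is such a phase.} The inequality $v\geq\mu$ was derived in Ref.\cite{tama13}, and the corresponding norm problem for trilinear forms was treated earlier by Cobos, K\"uhn and Peetre\cite{ckp}. We claim no novelty for the criterion, but include a short proof.

For this proof rescale the state so that $g=1$. Put $b_\pm=1-\sum_kt_k^2\pm2t_1t_2t_3$ and
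\[
c=(1-t_2^2)(1-t_3^2)=b_++(t_1-t_2t_3)^2 .
\]
Eq.(\ref{crit}) says that $b_-\geq0$ and $h^2\leq b_+$. Contracting the first qubit with $\bra0+z\bra1$ leaves the matrix
\begin{equation}
M=\begin{pmatrix}1&t_2z\\t_3z&t_1+e^{i\gamma}hz\end{pmatrix}.
\end{equation}
The state $\ket{000}$ is nearest exactly when $W=(1+|z|^2)\openone-M^\dagger M\geq0$ for all $z=|z|e^{i\vartheta}\neq0$. With $\beta=h(t_1e^{i\gamma}+t_2t_3e^{-i\gamma})$, expansion of the determinant gives
\begin{equation}
\label{det}
\frac{\det W}{|z|^2}=b_-\cos^2\vartheta+b_+\sin^2\vartheta-2\,\mathrm{Re}(\beta z)+(c-h^2)|z|^2 .
\end{equation}

Suppose that this is never negative. Small real $z$ gives $b_-\geq0$. Replacing $b_-$ by the larger number $b_+$, we find $c\geq h^2$ and $|\beta|^2\leq b_+(c-h^2)$. Since $|\beta|^2\geq h^2(c-b_+)$, it follows that $c(b_+-h^2)\geq0$. Hence $h^2\leq b_+$; if $c=0$ this holds because $h=0$.

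Conversely, assume $b_-\geq0$ and $h^2\leq b_+$, and take $\gamma=\pi/2$. The last three terms of Eq.(\ref{det}) are then a quadratic form in $(\sin\vartheta,|z|)$ with non-negative diagonal and determinant $c(b_+-h^2)\geq0$. So $\det W\geq0$. If $t_3<1$, the entry $W_{11}=|z|^2(1-t_3^2)$ is positive, and hence $W\geq0$. If $t_3=1$, then $t_1=t_2=h=0$ and $W\geq0$ is immediate. This proves the criterion.

Eq.(\ref{crit}) and $h^2\geq0$ give $v\geq|u|$, and Eq.(\ref{bloch}) then gives $|u|\leq r_{min}$. This proves the upper bound in (B) and settles the case $r_{min}=0$. Assume now that $r_{min}>0$. Put
\begin{equation}
D=v^2-u^2,\qquad R_k=\sqrt{r_k^2+D},
\end{equation}
and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $R_k$. Eq.(\ref{bloch}) is solved by $t_k^2=(R_k-v)/2$. The definition of $v$ becomes $\sigma_1=1+u+v$, and then
\begin{equation}
(1+u)\mu^2=\prod_k(R_k-v)=\sigma_3-v\sigma_2+(1+u)v^2 .
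\end{equation}
These steps can be reversed. So a state with Bloch lengths $r_k$ and $P_{max}=(1+u)/2$ exists if and only if there is a $v\geq|u|$ such that
\begin{align}
\label{four}
&\mbox{(i)}\ \ |u|\leq r_{min},\qquad\mbox{(ii)}\ \ u+v=S(D),\qquad
\mbox{(iii)}\ \ \sum_k\frac v{R_k}\geq1,\nonumber\\
&\mbox{(iv)}\ \ \delta\equiv\prod_k(R_k-v)-(1+u)u^2\geq0\quad\mbox{if}\ u<0 .
\end{align}
Here (i) says $t_k^2\geq0$, while (iii) and (iv) are the two halves of Eq.(\ref{crit}).

If $u+v=0$, then $D=0$, $\sum_kr_k=1$ and $\mu=v$. Hence $-u=\sigma_3/\sigma_2=2\Pi/B$, which means $P_{max}=P_-$. In every other case $S=S(D)>0$, and (ii) says that $(u,v)$ lies on the curve
\begin{equation}
\label{curve}
u(D)=\frac12\left(S-\frac DS\right),\qquad v(D)=\frac12\left(S+\frac DS\right)
\qquad(D\geq0,\ S>0).
\end{equation}
Along this curve
\begin{equation}
\frac{du}{dD}=\frac1{2S}\left(\sum_k\frac v{R_k}-1\right),
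\end{equation}
and $u\to\infty$ as $D\to\infty$. So if the curve takes a value $u$, condition (iii) holds at the largest $D$ where it does.

Condition (iv) needs more work. On the curve put $K=\sigma_2+D$, $L=\sigma_3+\sigma_1D$ and $T=2(1+u)S$. Substituting $r_k^2=R_k^2-D$ and $\sigma_1=1+S$ gives
\begin{equation}
\label{ids}
\delta=L-vK,\quad\Pi^2=L^2-DK^2,\quad B=2K-T,\quad
\sum_{j<k}r_j^2r_k^2=K^2+2DK-2\sigma_1L .
\end{equation}
Let $u\leq0$ and put $\epsilon=\Pi+uK$. The first two identities give $\delta(L+vK)=\epsilon(\Pi-uK)$. Since $0<\Pi\leq L$ and $|u|\leq v$, we have
\begin{equation}
\label{lam}
\delta=\lambda\epsilon\qquad\mbox{with}\quad0<\lambda\leq1 .
\end{equation}
Next insert Eq.(\ref{ids}) and $T+2D=2S(1+v)$ into $\Omega=B^2-4\sum_{j<k}r_j^2r_k^2-8\Pi$. The result is
\begin{equation}
\label{omega}
\Omega=T^2+8\left[(1+S)\lambda-1\right]\epsilon .
\end{equation}

Suppose first that $\sum_kr_k\leq1$, so that $\Omega\geq0$, and put $u_*=-2\Pi/(B+\sqrt\Omega)$. Consider a point of the curve with $u<0$ that satisfies (i). There $1+u=\sigma_1-v\geq2v>2|u|$, so $T>0$. Eqs.(\ref{ids}) and (\ref{omega}) give
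\begin{equation}
(B+\sqrt\Omega)(u-u_*)=2\epsilon+u(\sqrt\Omega-T)
=\epsilon\left\{2-8|u|\,\frac{(1+S)\lambda-1}{\sqrt\Omega+T}\right\}.
\end{equation}
The factor in braces is at least $2-8|u|S/T=2-4|u|/(1+u)>0$. By Eq.(\ref{lam}), condition (iv) is therefore equivalent to $u\geq u_*$. This proves $P_{max}\geq P_-$.

For the converse, note that $B\geq2\sum_{j<k}r_jr_k$, so $|u_*|<r_{min}$ and (i) holds for all $u\in[u_*,r_{min}]$. If $\sum_kr_k<1$, then $u(D)\to-\infty$ as $D$ decreases to the positive zero of $S$. If $\sum_kr_k=1$, then $u(D)\to-1/\sum_kr_k^{-1}=u_*$ as $D\to0$. In both cases the curve takes every value in $(u_*,r_{min}]$, and all four conditions hold at the largest $D$ for that value. The endpoint $u_*$ is also attained, because the set of states with given Bloch lengths is compact.

Suppose now that $\sum_kr_k>1$. Then $\Omega<0$ and $S(D)>0$ for all $D\geq0$. Every state lies on the curve, so $P_{max}\geq P_-$. Conversely, take a value $u$ between $\min_Du(D)$ and $r_{min}$, and the largest $D$ at which it occurs. If $u\geq0$, all four conditions hold. If $u<0$, follow the curve from $D$ to the first $D_1>D$ with $u(D_1)=0$. On $[D,D_1]$ the function $\delta$ has no zero, because at a zero Eqs.(\ref{lam}) and (\ref{omega}) would give $\Omega=T^2\geq0$. At $D_1$ we have $\delta=\lambda\Pi>0$. So $\delta>0$ on the whole interval, which gives (iv). Moreover the curve cannot pass through $u=-r_{min}$ on this interval, since there one $R_k$ equals $v$ and $\delta=-(1+u)u^2\leq0$. This gives (i) and completes the proof of (B).

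\bigskip

Finally, we use (B) to obtain the complete relation between $P_{max}$ and the quality of a three-qubit resource, including the range $P_{max}<1/2$.

{\bf (C)} {\it On the pure three-qubit states with $r_{min}=r$, $P_{max}$ takes precisely the values $P_0(r)\leq P_{max}\leq(1+r)/2$, where}
\begin{equation}
\label{mainC}
P_0(r)=\begin{cases}
(1+r)^2/(2+6r)&\mbox{when}\quad0\leq r\leq1/3,\\
\left(4+\sqrt{18r^2-2}\right)/9&\mbox{when}\quad1/3\leq r\leq3/7,\\
(1+3r)/4&\mbox{when}\quad3/7\leq r\leq1 .
\end{cases}
\end{equation}

We first show that $P\geq(1+r_k)^2/(2+6r_k)\geq4/9$ for each $k$, say $k=1$. This is trivial for $u\geq0$, so let $u<0$. Eq.(\ref{crit}) gives $t_1>0$ and $t_2^2+t_3^2\geq2t_2t_3\geq|u|g/t_1$. Hence $t_1^2+|u|\leq t_1^2+v\leq P-|u|g/t_1$, and in particular $gt_1>|u|$. Eq.(\ref{bloch}) now gives $|u|+2t_1^2\leq r_1\leq2gt_1-|u|$, so that
\begin{equation}
(r_1+|u|)^2\leq4Pt_1^2\leq(1-|u|)(r_1-|u|).
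\end{equation}
This says $|u|(1+3r_1)\leq r_1(1-r_1)$, which is the claim.

Next let $t=\min_kt_k$. Since $v\leq P-3t^2$, Eq.(\ref{bloch}) gives
\begin{equation}
\label{last}
r^2\leq u^2+4t^2(P-2t^2)\leq(2P-1)^2+\frac{P^2}2 .
\end{equation}
Together with $P\geq4/9$, this yields $P\geq(4+\sqrt{18r^2-2})/9$ for all $r\geq1/3$. In particular $r\geq3/7$ implies $P\geq4/7$. In that case $t^2\leq(1-P)/3\leq P/4$, and the first inequality of Eq.(\ref{last}) gives $r\leq(4P-1)/3$. Thus $P\geq P_0(r)$ in all three ranges.

Equality holds in the first range for the Bloch lengths $(r,\frac{1-r}2,\frac{1-r}2)$, by Eq.(\ref{mainB}). In the second range it holds for $t_k^2=P/4$ and $h^2=1-7P/4$, and in the third for $t_k^2=(1-P)/3$ and $h=0$. These two choices satisfy Eq.(\ref{crit}) for $4/9\leq P\leq4/7$ and for $P\geq4/7$ respectively. By (B), the same Bloch lengths also occur with every larger $P_{max}$ up to $(1+r)/2$. This proves (C).

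At $P_{max}=1/2$, statement (C) says that $r_{min}$ takes exactly the values in $[0,1/\sqrt8]$. This agrees with (A), where the $2\times2$ matrix (\ref{jacobi}) gives $\nu_3(1/2)=\frac32(1-1/\sqrt8)$. A worst state is
\begin{equation}
\label{counter}
\frac1{\sqrt8}\left(2\ket{000}+\ket{011}+\ket{101}+\ket{110}+i\ket{111}\right),
\end{equation}
which lies on the branch $g=2t$, $\gamma=\pi/2$ of the symmetric family studied in Ref.\cite{twp09}. It has $u=0$ and $v=\mu=1/8$, so $P_{max}=1/2$ by Eq.(\ref{crit}). Yet all three Bloch lengths equal $1/\sqrt8$. This answers the question of Ref.\cite{tama10} in the negative.

We have shown that $P_{max}=1/2$ does not imply perfect teleportation or superdense coding for any $n\geq3$,\footnote{Giving several qubits to each party does not help. In any splitting of $\ket{\psi_{Q_*}}$ one party has at least two qubits. Since $a_2\neq0$, the other party finds $\ket{0\cdots0}$ with probability greater than $1/2$. The largest squared Schmidt coefficient thus exceeds $1/2$, so an EPR pair cannot be obtained with certainty\cite{vidal99}.} and we have found exactly what it does imply. For three qubits the conjecture is nearly right: the best choice of qubit always gives a fidelity of at least $2/3+\sqrt{14}/12$ and a success probability of at least $1-1/\sqrt8$, and the state (\ref{counter}) attains both values. For $n$ qubits the guaranteed success probability is exactly $2\nu_n(1/2)/n$, which lies between $1/n$ and $2/n$, and the guaranteed fidelity is below $2/3+2/(3\sqrt n)$. For three qubits we have also determined the full joint range of $P_{max}$ and the one-qubit spectra. The corresponding joint range for $n\geq4$ remains open.

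\end{document}
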